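\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A short proof of the Bal--Bennett bounds on $r(K_{n,n},C_{2k},3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(K_{n,n},C_{2k},3)$ be the fewest colors with which the edges of $K_{n,n}$ can be colored so that each cycle of length $2k$ sees at least three of them. Bal and Bennett proved upper and lower bounds on this number which, for $k=3$, meet at $\frac{7}{20}n+o(n)$. This note gives a short proof of their theorem. For the upper bound we first cut the graph into small uncolored bicliques, and then color all of the bicliques at once.
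\end{abstract}

\section{Introduction}

An edge-coloring of a graph $G$ is an {\em $(H,q)$-coloring} if no copy of $H$ in $G$ receives fewer than $q$ colors. The least number of colors in such a coloring is the {\em generalized Ramsey number} $r(G,H,q)$. Questions of this kind go back to Erd\H{o}s and Shelah \cite{erdos1975} and to Erd\H{o}s and Gy\'arf\'as \cite{EG}. The general definition is due to Axenovich, F\"uredi and Mubayi \cite{AFM}, who showed among other things that $r(K_{n,n},C_4,3)\ge \frac23 n$.

Joos and Mubayi \cite{JM} matched this bound asymptotically using conflict-free hypergraph matchings, a method developed by Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL} and independently by Delcourt and Postle \cite{DP}. Longer cycles were then treated by Lane and Morrison \cite{LM} and by Bal, Bennett, Heath and Zerbib \cite{BBHZ}. Bal and Bennett \cite{BB} improved the bipartite bounds of those two papers, and our purpose is to give a simpler proof of their result.

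\begin{theorem}[Bal and Bennett \cite{BB}]\label{thm:main}
If $k\ge 4$, then
\begin{equation}\label{eqn:main}
\frac{4\sqrt{k^4-6k^3+12k^2-9k+2}-4k^2+12k-5}{2(k-2)}\,n\le r(K_{n,n},C_{2k},3)\le \frac{3k-2}{2(k-1)(2k-1)}\,n+o(n).
\end{equation}
Moreover, $r(K_{n,n},C_6,3)=\frac{7}{20}n+o(n)$.
\end{theorem}

Let us explain what is borrowed and what is new. The shape of the coloring comes from \cite{BB}. Nearly all edges lie in monochromatic copies of $K_{k-1,2k-1}$, and two copies that meet in more than one vertex must have the same small side. In \cite{BB} the small sides are drawn from a random part of a Steiner system, and the copies are chosen together with their colors by a theorem of Joos, Mubayi and Smith \cite{JMS}. That route requires estimates for walks in the random hypergraph. It also requires a second palette and a second system of conflicts for the leftover edges.

We make two changes. First, we bundle a large {\em constant} number of copies with a common small side into one graph, called a fan, and we pack fans without any reference to colors. The packing problem is fully symmetric, so its degrees can be read off by double counting. It also leaves any two vertices in only boundedly many copies, which makes cycles of copies easy to count. Second, we regard each leftover edge as one more biclique, and color all the bicliques together from a single palette. The Steiner system, the concentration estimates, the second palette and the second conflict system are then unnecessary. Like \cite{BB}, we use one general conflict-free matching theorem as a black box. Ours is that of Delcourt and Postle \cite{DP}, which was applied to other generalized Ramsey numbers in \cite{BCD,BDLP}. No other outside result is needed.

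For the lower bound we keep two ideas of \cite{BB}: deleting vertices of small degree, and counting pairs of vertices in the large sides of the bicliques that remain. We replace the convexity and optimization arguments by one inequality, which serves for $k=3$ as well as for $k\ge4$.

Section \ref{sec:LB} contains the lower bounds, Section \ref{sec:UB} the upper bound, and Section \ref{sec:conclusion} a few remarks. The integer $k\ge3$ is fixed throughout.

\section{Lower bound for $k\ge3$}\label{sec:LB}

Consider a $(C_{2k},3)$-coloring of $K_{n,n}$ with $g$ colors. No path on $2k$ vertices is monochromatic, since the edge joining its ends would complete a $C_{2k}$ with at most two colors.

\begin{claim}\label{clm:core}
Let $H$ be a connected bipartite graph with minimum degree at least $k-1$ and no path on $2k$ vertices. Then $H\cong K_{k-1,b}$ for some $b\ge k-1$.
\end{claim}

\begin{proof}
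Let $v_1v_2\dots$ be a longest path. The only possible neighbors of $v_1$ are $v_2,v_4,\dots,v_{2k-2}$. Hence all of these are neighbors, and $Q=v_1\dots v_{2k-2}v_1$ is a cycle. Let $w\notin Q$ have a neighbor on $Q$. Then $w$ has no neighbor $w'\notin Q$, or else we could start with $w'w$ and continue around $Q$ to get a path on $2k$ vertices. So $w$ is adjacent to all $k-1$ vertices of $Q$ on the opposite side. By connectivity this describes every vertex outside $Q$. Two such vertices on opposite sides would extend the path $v_1\dots v_{2k-2}$ at both ends. Thus one side of $H$ is contained in $Q$ and has exactly $k-1$ vertices, and the degree condition forces $H$ to be complete bipartite.
\end{proof}

View each color class as a graph on all $2n$ vertices, and repeatedly delete vertices of degree at most $k-2$ from it. Call the components that survive {\em cores}. By Claim \ref{clm:core}, each core is a copy of $K_{k-1,b}$ with $b\ge k-1$. If $b\ge k$, we call its side of size $b$ {\em large}.

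\begin{claim}\label{clm:pairs}
No two vertices lie together in the large sides of two different cores.
\end{claim}

\begin{proof}
Suppose $u,v$ lie in the large sides of cores $K\ne K'$, whose other sides are $Y,Y'$. The cores intersect, so their colors differ, and looking at the edges at $u$ shows that $Y\cap Y'=\emptyset$. There is a path with $2k-2$ edges from $u$ to $v$ in $K$, and any vertex of $Y'$ closes it to a 2-colored $C_{2k}$.
\end{proof}

Now suppose that $x\ge k-2$ and $y\ge0$ are such that
\begin{equation}\label{eqn:weights}
f(b):=x(b+k-1)+y\binom b2-(k-1)b\ \ge\ 0\qquad\text{for all integers }b\ge k.
\end{equation}
Each deleted vertex takes at most $x$ edges with it. A core with $b=k-1$ has $(k-1)/2\le x$ edges per vertex. By \eqref{eqn:weights}, any other core has at most $x$ edges per vertex plus $y$ edges per pair in its large side. Summing over all colors and using Claim \ref{clm:pairs}, we get $n^2\le 2ngx+2\binom n2y$, and so
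\begin{equation}\label{eqn:g}
g\ge\frac{1-y}{2x}\,n.
\end{equation}

Put $h=2(k-1)(k-2)-1$, and take $x=k-2$ and $y=1/h$. Then $f(b)=(b-h)(b-h-1)/(2h)$, which is nonnegative at every integer. Hence
\[
g\ge \frac{1-1/h}{2(k-2)}\,n .
\]
The numerator on the left of \eqref{eqn:main} equals $2\sqrt{h^2-1}-2h+1$. This is less than $1-1/h$, because $2\sqrt{h^2-1}<2h-1/h$. The lower bound in \eqref{eqn:main} follows.

\subsection{The sharp lower bound for $k=3$}

For $k=3$ take instead $x=10/9$ and $y=2/9$. Then $f(b)=(b-4)(b-5)/9$ is again nonnegative at every integer, and \eqref{eqn:g} reads $g\ge\frac7{20}n$.

\section{Upper bound for $k\ge3$}\label{sec:UB}

Set
\[
t=k-1,\qquad s=2k-1=2t+1,\qquad \gamma=\frac{3t+1}{2st}=\frac{3k-2}{2(k-1)(2k-1)}.
\]
We show that $\gamma n+o(n)$ colors suffice. Since $\gamma=7/20$ when $k=3$, this will finish the proof of Theorem \ref{thm:main}.

\subsection{Main tool: theorem of Delcourt and Postle \cite{DP}}

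We identify a hypergraph with its set of edges. The {\em codegree} of two distinct vertices is the number of edges containing both. A coloring of the edges is {\em proper} if intersecting edges get different colors.

\begin{theorem}[{\cite[Theorem 1.16]{DP}}, coloring form]\label{thm:DP}
Fix integers $r,L\ge3$ and reals $M,\eps>0$ and $0<\beta<1$, and let $D$ be sufficiently large. Let $\mc H$ be a hypergraph whose edges have at most $r$ vertices, and let $W$ be a set of $\lceil(1+\eps)D\rceil$ colors. Let $\mc C$ be a family of subsets of $\mc H\times W$, called conflicts, each of size between $3$ and $L$. Suppose that
\begin{enumerate}[(H1)]
\item every degree in $\mc H$ is at most $D$,
\item every codegree in $\mc H$ is at most $D^{1-\beta}$,
\end{enumerate}
and that, for $3\le j\le L$,
\begin{enumerate}[(C1)]
\item each element of $\mc H\times W$ lies in at most $MD^{j-1}$ conflicts of size $j$,
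\item for $2\le i<j$, each set of $i$ elements lies in at most $D^{j-i-\beta}$ conflicts of size $j$.
\end{enumerate}
Then there is a proper coloring $\phi:\mc H\to W$ which is $\mc C$-free, meaning that $\{(e,\phi(e)):e\in\mc H\}$ contains no conflict.
\end{theorem}

In \cite{DP} the theorem is phrased for matchings, as follows. A hypergraph $\mc G$ has edges of bounded size, each with exactly one vertex in a set $X$, and has codegrees at most $D^{1-\beta}$. Vertices in $X$ have degree at least $(1+D^{-\alpha})D$ and all others have degree at most $D$, where $\alpha>0$ depends only on $\beta$, $L$ and the bound on edge sizes. The conflicts are matchings of $\mc G$ of size at most $L$ which satisfy (C2), and (C1) with $\alpha\log D$ in place of $M$. Two further hypotheses are vacuous when no conflict has size two. The conclusion is that some matching covers $X$ and contains no conflict. Theorem \ref{thm:DP} is the case in which $X=\mc H$ and $\mc G$ has an edge $\{e\}\cup(e\times\{c\})$ for each $(e,c)\in\mc H\times W$, an encoding also used in \cite{DP}. Conflicts that are not matchings of $\mc G$ can simply be discarded.

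We apply Theorem \ref{thm:DP} twice. The first application has $\mc C=\emptyset$, a case which goes back to Pippenger and Spencer \cite{PS}.

\subsection{Definitions of $\mc H$ and $\mc C$}

Fix an integer $m\ge2$. From now on $n\to\infty$, and implicit constants may depend on $k$ and $m$. Put $R=m^2$ and $N=\lceil mn/(m-1)\rceil$. We work inside $K_{N,N}$, with sides $A$ and $B$.

A {\em fan} consists of a $t$-set $Y$ in one side, its {\em center}, together with an unordered collection of disjoint $s$-sets $Z_1,\dots,Z_R$ in the other side. Its {\em bicliques} are the $R$ complete bipartite graphs between $Y$ and the sets $Z_i$. The fan {\em uses} the $Rst$ edges of its bicliques, and it also uses every pair of vertices that lies within one of the sets $Y,Z_1,\dots,Z_R$. Since $\binom s2=st$, there are $Rst+\binom t2$ pairs of the second kind. So a fan uses almost equally many pairs of the two kinds, and this is what allows a packing in the style of R\"odl \cite{Rodl}.

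\begin{lemma}\label{lem:fans}
For large $N$ there is a family $\mc F$ of fans which uses no pair of vertices twice, and uses all but at most $N^2/R$ edges of $K_{N,N}$.
\end{lemma}

\begin{proof}
Form a hypergraph on the vertex set $\binom{A\cup B}2$ with one edge for each fan, consisting of the pairs it uses. It has $F=\Theta(N^{t+Rs})$ edges. By symmetry, the $N^2$ pairs between the sides all have the same degree, as do the $N(N-1)$ pairs within the sides. These two degrees are
\[
\frac{Rst}{N^2}\,F\qquad\text{and}\qquad D_0:=\frac{Rst+\binom t2}{N(N-1)}\,F,
\]
and $D_0$ is the larger. Two distinct pairs span at least three vertices, so all codegrees are $O(D_0/N)$, which is at most $D_0^{1-\beta}$ for $\beta=1/(t+Rs)$. By Theorem \ref{thm:DP} with no conflicts, the hypergraph has a proper coloring with $(1+o(1))D_0$ colors. Let $\mc F$ be a largest color class. As $\binom t2\le st$, the number of edges of $K_{N,N}$ that it uses is at least
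\[
(1-o(1))\frac{F}{D_0}\,Rst\ \ge\ (1-o(1))\frac{R}{R+1}N^2\ \ge\ \Big(1-\frac1R\Big)N^2. \qedhere
\]
\end{proof}

\subsubsection{Definition of $\mc H$}

Fix $\mc F$ as in Lemma \ref{lem:fans}. At most $N^2/m^2$ edges are unused, so on each side at most $N/m$ vertices meet more than $N/m$ unused edges. Since $N-N/m\ge n$, we can choose $n$-sets $A'\subseteq A$ and $B'\subseteq B$ containing no such vertex.

A {\em tile} is either a biclique of a fan in $\mc F$, or a single unused edge between $A'$ and $B'$. The tiles are edge-disjoint, and their union contains the copy of $K_{n,n}$ on $A'\cup B'$. Let $\mc H$ be the hypergraph whose edges are the vertex sets of the tiles.

\begin{claim}\label{clm:overlap}
Two distinct tiles with at least two common vertices are bicliques of the same fan of $\mc F$.
\end{claim}

\begin{proof}
Tiles are edge-disjoint complete bipartite graphs, so the two common vertices lie on the same side. Hence neither tile is a single edge, and the fans containing the two tiles both use this pair of vertices.
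\end{proof}

\subsubsection{Definition of $\mc C$}

Let $D=(\gamma+1/m)N$, and let $W$ be a set of $\lceil(1+1/m)D\rceil$ colors. Suppose $j$ is even with $4\le j\le2k$. Let $T_1,\dots,T_j$ be distinct tiles such that cyclically consecutive tiles intersect, while tiles whose indices have the same parity are vertex-disjoint. For each such sequence and all distinct $c,c'\in W$, we put into $\mc C$ the conflict
\[
\{(T_1,c),(T_2,c'),\dots,(T_{j-1},c),(T_j,c')\}.
\]

\begin{claim}\label{clm:valid}
Take a proper $\mc C$-free coloring of $\mc H$, and give each edge of a tile the color of that tile. Then every $C_{2k}$ in the union of the tiles has at least three colors.
\end{claim}

\begin{proof}
Suppose a cycle $Q$ of length $2k$ has at most two colors. Let $\Gamma$ be the graph whose vertices are the tiles containing an edge of $Q$, with two tiles adjacent if they intersect. Then $\Gamma$ is connected, has at most $2k$ vertices, and is properly colored with at most two colors. A cycle in $\Gamma$ would give a conflict, so $\Gamma$ is a tree.

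Deleting an edge $TT'$ of $\Gamma$ leaves two subtrees, and these split the edges of $Q$ into two nonempty sets. Since $Q$ is a cycle, at least two of its vertices meet edges of both sets. These vertices lie in both $T$ and $T'$, because $TT'$ is the only edge of $\Gamma$ between the subtrees. By Claim \ref{clm:overlap}, $T$ and $T'$ belong to the same fan. It follows that $Q$ lies in a single fan, and this is also clear if $\Gamma$ has only one vertex. The $k-1$ vertices of the center then meet all $2k$ edges of $Q$, which is impossible.
\end{proof}

It remains to verify the hypotheses of Theorem \ref{thm:DP}, which we do with $r=s+t$, $L=2k$, $\eps=1/m$ and $\beta=1/2$.

\subsection{Conditions on $\mc H$}

\begin{enumerate}[(H1)]
\item Suppose a vertex $v$ lies in the small side of $a$ bicliques of $\mc F$ and in the large side of $b$ of them. Counting used pairs from $v$ to the opposite side gives $sa+tb\le N$. Counting used pairs from $v$ to its own side gives $2tb=(s-1)b\le N$. Therefore
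\[
a+b=\frac{(sa+tb)+(t+1)b}{s}\le\frac Ns\Big(1+\frac{t+1}{2t}\Big)=\gamma N.
\]
At most $N/m$ single-edge tiles contain $v$, so its degree is at most $D$.

\item By Claim \ref{clm:overlap}, every codegree is at most $R=O(1)$.
\end{enumerate}

\subsection{Conditions on $\mc C$}

We check (C1) and (C2) together. Given $i$ colored tiles, where $1\le i<j$, we count the conflicts of size $j$ that contain them. There are $O(1)$ ways to choose their positions in the cyclic sequence $T_1,\dots,T_j$. The empty positions then form $p\ge1$ maximal cyclic intervals, and we fill each interval from one end to the other. A new tile must meet its predecessor, so there are at most $rD$ choices for it. The last tile of an interval must meet both of its neighbors, which are already chosen and are disjoint, so there are at most $r^2R=O(1)$ choices for it. Thus the tiles can be chosen in $O(D^{j-i-p})$ ways.

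If the given tiles show both colors, then $i\ge2$ and nothing is left to choose, so there are $O(D^{j-i-1})$ conflicts. Otherwise no two of the given positions are consecutive, so $p=i$. There are $O(D)$ choices for the second color, and hence $O(D^{j-2i+1})$ conflicts. This is $O(D^{j-1})$ when $i=1$, and $O(D^{j-i-1})$ when $i\ge2$. So (C1) holds for some constant $M$, and (C2) holds for large $n$.

Theorem \ref{thm:DP} and Claim \ref{clm:valid} now give
\[
r(K_{n,n},C_{2k},3)\le|W|=\frac{m+1}{m-1}\Big(\gamma+\frac1m\Big)n+O(1)
\]
for all large $n$. Since $m$ was arbitrary, $r(K_{n,n},C_{2k},3)\le\gamma n+o(n)$, and Theorem \ref{thm:main} is proved. \qed

\section{Concluding remarks}\label{sec:conclusion}

Section \ref{sec:UB} works unchanged for $k=2$, where it gives the bound $r(K_{n,n},C_4,3)\le\frac23n+o(n)$ of Joos and Mubayi \cite{JM}. Also, $k-1$ vertices cannot meet every edge of any cycle of length at least $2k$. So if we allow conflicts of all even sizes from $4$ up to a fixed $L\ge 2k$, then one coloring with $\gamma n+o(n)$ colors puts at least three colors on every cycle whose length is between $2k$ and $L$.

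Since the size of a fan is held constant, our argument gives no explicit rate for the $o(n)$ term, whereas the second palette in \cite{BB} has $n^{1-\delta}$ colors for a small $\delta>0$. Bal and Bennett conjecture that $\gamma$ is the correct constant for every $k$. As far as we know, this is still open for $k\ge4$.

\begin{thebibliography}{99}

\bibitem{AFM}
M.~Axenovich, Z.~F\"uredi, and D.~Mubayi.
\newblock On generalized {R}amsey theory: the bipartite case.
\newblock {\em J. Combin. Theory Ser. B}, 79(1):66--86, 2000.

\bibitem{BB}
D.~Bal and P.~Bennett.
\newblock Edge-coloring $K_{n,n}$ with no 2-colored $C_{2k}$.
\newblock {\em arXiv preprint arXiv:2507.13329}, 2025.

\bibitem{BBHZ}
D.~Bal, P.~Bennett, E.~Heath, and S.~Zerbib.
\newblock Generalized {R}amsey numbers of cycles, paths, and hypergraphs.
\newblock {\em arXiv preprint arXiv:2405.15904}, 2024.

\bibitem{BCD}
P.~Bennett, R.~Cushman, and A.~Dudek.
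\newblock The generalized {R}amsey number $f(n,5,8)=\frac67n+o(n)$.
\newblock {\em arXiv preprint arXiv:2408.01535}, 2024.

\bibitem{BDLP}
P.~Bennett, M.~Delcourt, L.~Li, and L.~Postle.
\newblock On generalized {R}amsey numbers in the non-integral regime.
\newblock {\em Electron. J. Combin.}, 33(2):P2.18, 2026.

\bibitem{DP}
M.~Delcourt and L.~Postle.
\newblock Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings.
\newblock {\em J. London Math. Soc.}, 114(2):e70660, 2026.
\newblock Theorem numbering as in arXiv:2204.08981.

\bibitem{erdos1975}
P.~Erd\H{o}s.
\newblock Problems and results on finite and infinite graphs.
\newblock In {\em Recent Advances in Graph Theory (Prague, 1974)}, pages 183--192, 1975.

\bibitem{EG}
P.~Erd\H{o}s and A.~Gy\'arf\'as.
\newblock A variant of the classical {R}amsey problem.
\newblock {\em Combinatorica}, 17(4):459--467, 1997.

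\bibitem{GJKKL}
S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, and L.~Lichev.
\newblock Conflict-free hypergraph matchings.
\newblock {\em J. London Math. Soc.}, 109(5):e12899, 2024.

\bibitem{JM}
F.~Joos and D.~Mubayi.
\newblock Ramsey theory constructions from hypergraph matchings.
\newblock {\em Proc. Amer. Math. Soc.}, 152(11):4537--4550, 2024.

\bibitem{JMS}
F.~Joos, D.~Mubayi, and Z.~Smith.
\newblock Conflict-free hypergraph matchings and coverings.
\newblock {\em arXiv preprint arXiv:2407.18144}, 2024.

\bibitem{LM}
A.~Lane and N.~Morrison.
\newblock Generalized {R}amsey numbers via conflict-free hypergraph matchings.
\newblock {\em arXiv preprint arXiv:2405.16653}, 2024.

\bibitem{PS}
N.~Pippenger and J.~Spencer.
\newblock Asymptotic behavior of the chromatic index for hypergraphs.
\newblock {\em J. Combin. Theory Ser. A}, 51(1):24--42, 1989.

\bibitem{Rodl}
V.~R\"odl.
\newblock On a packing and covering problem.
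\newblock {\em European J. Combin.}, 6(1):69--78, 1985.

\end{thebibliography}

\end{document}
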